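\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniqueness and Axial Symmetry of Skyrmions for Ultrathin Ferromagnetic Films with Stray Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study skyrmions in an ultrathin ferromagnetic film. They are degree one minimizers of an energy which contains a Dzyaloshinskii--Moriya interaction of strength $\kappa$ and a nonlocal stray field term of strength $\delta$, the film thickness. Their uniqueness and symmetry are known for the local model $\delta=0$. We prove that for $0\le\kappa\le\bar\kappa<4/\pi$ and all small $\delta>0$, uniformly in $\kappa$, the skyrmion exists, is axisymmetric, and is unique up to translations and reflections. This includes the skyrmions stabilized by the stray field alone. Up to translations, there is one skyrmion, exactly of N\'eel type, if $\kappa/\delta$ stays above $3\pi^2/32$, and there are exactly two if $\kappa/\delta$ stays below this value.
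\end{abstract}

\noindent {\it Keywords:} magnetic skyrmions; stray field; local uniqueness; axial symmetry; Pohozaev identity.

\section{Introduction}

A magnetic skyrmion is a localized and topologically nontrivial texture of the magnetization in a ferromagnet. In an ultrathin film, two interactions can keep it from shrinking to a point. The interfacial Dzyaloshinskii--Moriya interaction (DMI) favors N\'eel skyrmions, whose in-plane magnetization is radial. The stray field favors Bloch skyrmions, whose in-plane magnetization circulates. Physical theories of these mechanisms usually assume that the skyrmion is axisymmetric, see e.g. \cite{BY,BLB}.

The magnetization of the film is a map $m=(m',m_3):\R^2\to\mathbb S^2$, where $m'=(m_1,m_2)$. In suitable units its energy is (cf. \cite{BMS})
\begin{equation}\label{E}
E_{\kappa,\delta}(m):=\inte\Big(|\nabla m|^2+|m'|^2-2\kappa\, m'\cdot\nabla m_3\Big)dx+\delta F(m),
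\end{equation}
where $\kappa\ge0$ is the DMI strength, $\delta>0$ is the film thickness, and
\[
F(m):=\frac12\big\||\nabla|^{-\frac12}\dv m'\big\|_2^2-\frac12\big\||\nabla|^{\frac12}(m_3+1)\big\|_2^2
\]
is the nonlocal part of the stray field energy. The energy is defined on
\[
\h:=\big\{m:\R^2\to\mathbb S^2:\ m+e_3\in H^1(\R^2;\R^3)\big\},
\]
where the degree $\mathcal N(m)=\frac1{4\pi}\inte m\cdot(\partial_1m\times\partial_2m)$ is continuous and integer valued. For $\delta>0$, large bubbles of degree one have arbitrarily negative energy. Following Bernand-Mantel, Muratov and Simon \cite{BMS}, we exclude them by a bound on the exchange energy, and call {\em skyrmions} the minimizers of
\begin{equation}\label{e}
e(\kappa,\delta):=\inf_{m\in\A_M}E_{\kappa,\delta}(m),\qquad
\A_M:=\big\{m\in\h:\ \mathcal N(m)=1,\ \|\nabla m\|_2^2<M\big\}.
\end{equation}

For $M=16\pi$, it is proved in \cite[Theorem 2.1]{BMS} that $e(\kappa,\delta)$ has a minimizer if $0<2\kappa+\delta\le\sqrt2$. Moreover, if $\kappa+\delta\to0$ with $\kappa/\delta$ fixed, then by \cite[Theorem 2.2]{BMS} the rescaled minimizers approach the harmonic map
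\begin{equation}\label{Phi}
\Phi(y):=\Big(-\frac{2y}{1+|y|^2},\ \frac{1-|y|^2}{1+|y|^2}\Big),
\end{equation}
rotated about $e_3$ by an angle $\pm\theta_0$, where $\cos\theta_0=\min\{1,\frac{32\kappa}{3\pi^2\delta}\}$. These asymptotics do not tell how many minimizers there are, or whether they are symmetric in the following sense.

\begin{defn}
The group $O(2)$ acts on $\A_M$ by $(R\star m)(x)=\big(Rm'(R^{-1}x),m_3(R^{-1}x)\big)$, and this action preserves $E_{\kappa,\delta}$. We call $m$ {\em axisymmetric} if it is fixed by $SO(2)$, that is, if
\[
m=p(r)e_r+q(r)e_\psi+m_3(r)e_3
\]
in polar coordinates $(r,\psi)$. A reflection changes $q$ into $-q$. We say that $m$ is of {\em N\'eel type} if also $q\equiv0$.
\end{defn}

For local energies, symmetry and uniqueness have been settled recently. Melcher \cite{Me} constructed minimizers in an applied field, Li and Melcher \cite{LM} proved that the axisymmetric solution is a strict local minimizer for large fields, and Gustafson and Wang \cite{GW} constructed axisymmetric solutions near harmonic maps. Global minimizers were then classified by Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} in the Bogomol'nyi case, and by Duan \cite{Du} and Li \cite{Li} for energies with an applied field. Closest to this paper, Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} proved by a calibration that the degree one minimizer of $E_{\kappa,0}$ is unique up to translations and of N\'eel type. A calibration is a pointwise identity for the energy density, and it does not accommodate the indefinite nonlocal term $F$. In fact, by the asymptotics above, the conclusion of \cite{DMSS} is false when the stray field dominates. To our knowledge, neither symmetry nor uniqueness of skyrmions has been proved for any $\delta>0$.

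The purpose of this paper is to answer both questions for thin films, which is the regime in which (\ref{E}) is derived. Our first main result is the following.

\begin{thm}\label{thmA}
Let $0<\bar\kappa<4/\pi$. There exists $M_0\ge16\pi$, with $M_0=16\pi$ if $\bar\kappa\le1/\sqrt2$, such that for each $M\in[M_0,\infty)$ the following holds with some $\delta_0=\delta_0(\bar\kappa,M)>0$. If
\[
0\le\kappa\le\bar\kappa\quad\text{and}\quad 0<\delta\le\delta_0,
\]
then $e(\kappa,\delta)$ has a minimizer, every minimizer is a translate of an axisymmetric map, and the minimizer is unique up to translations and reflections.
\end{thm}

At $\kappa=4/\pi$ the energy of a domain wall changes sign. Thus Theorem \ref{thmA} reaches every subcritical DMI strength, also beyond the existence range of \cite{BMS}. Its main point is that $\delta_0$ does not depend on $\kappa$. When $\kappa=O(\delta)$, the stray field is not a perturbation of the local model, and for $\kappa=0$ the local model has no skyrmion at all.

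Our proof is based on the method of Guo, Lin and Wei \cite{GLW} for attractive Bose--Einstein condensates, which builds on \cite{Cao,Deng,Grossi}. The normalized difference of two concentrating minimizers converges to a combination of symmetry modes of the limit problem, including the dilation mode. Its coefficients are then removed by subtracting the Pohozaev identities of the two minimizers. In \cite{GLW} this relies on exponential decay and the maximum principle, and neither is available here. Indeed $\Phi'\notin L^2(\R^2)$, so the dilation identity has a logarithmically divergent term, to which all scales between the skyrmion radius and $1$ contribute. We evaluate this term in Fourier space, by means of the conservation law associated with rotations of $\mathbb S^2$ about horizontal axes.

Our second main result decides when the skyrmion coincides with its mirror image.

\begin{thm}\label{thmB}
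Let $\bar\kappa$ and $M$ be as in Theorem \ref{thmA}, and let $\beta>0$. There exists $\delta_1\in(0,\delta_0]$ such that for $0\le\kappa\le\bar\kappa$ and $0<\delta\le\delta_1$:
\begin{enumerate}
\item If $\kappa\ge(\frac{3\pi^2}{32}+\beta)\delta$, then up to translations $e(\kappa,\delta)$ has exactly one minimizer, and it is of N\'eel type.
\item If $\kappa\le(\frac{3\pi^2}{32}-\beta)\delta$, then up to translations $e(\kappa,\delta)$ has exactly two minimizers. They are axisymmetric with $q\not\equiv0$, and are mirror images of each other.
\end{enumerate}
\end{thm}

Theorem \ref{thmA} also covers the transition $\kappa/\delta\to3\pi^2/32$. There the limit energy has a degenerate minimum, so the analogue of the non-degeneracy assumption of \cite{GLW} fails. We overcome this by dividing the azimuthal component by its amplitude, and taking differences with respect to the square of that amplitude. Our constants $\delta_0,\delta_1$ are not explicit, and we claim nothing for thick films.

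The paper is organized as follows. Section 2 proves local uniqueness and axial symmetry as $\kappa+\delta\to0$. Section 3 treats the transition. Section 4 deals with $\kappa$ bounded away from zero and completes the proofs of Theorems \ref{thmA} and \ref{thmB}. The facts we need about the local model are collected in Lemma \ref{local}, whose proof is given in Appendix A.

\section{Local Uniqueness of Small Skyrmions}

In this section we compare two minimizers as $\kappa+\delta\to0$. We begin with some notation and three lemmas.

We identify $V'$ with $(V',0)$, and set $JV:=e_3\times V$ and $S_\theta:=e^{\theta J}$. The same letters denote the restrictions of these matrices to $\R^2$. We use the spaces
\[
X:=\dot H^{\frac12}(\R^2)\cap\dot H^1(\R^2),\qquad Z:=\{z\in L^2(\R^2):\ \nabla z\in L^{4/3}(\R^2)\}.
\]
Then $\|V\|_4+\|\nabla V\|_2\le C\|V\|_X$ and $\|V\cdot W\|_Z\le C\|V\|_X\|W\|_X$. Weak convergence in $X$ implies strong convergence in $L^4_{loc}$. The bilinear map
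\[
\T(W,z):=W\otimes\nabla z-z\nabla W
\]
is bounded from $X\times Z$ to $L^1$, and its row-wise divergence is $W\Delta z-z\Delta W$. If one argument converges strongly and the other weakly, then $\T$ converges weakly in $L^1$.

Set $\sigma:=\kappa+\delta$ and $\lam:=\kappa/\sigma\in[0,1]$. Define the symmetric operator $\B=\B_\lam$ by
\[
(\B V)':=-\lam\nabla V_3-\frac{1-\lam}2\nabla|\nabla|^{-1}\dv V',\qquad
(\B V)_3:=\lam\dv V'-\frac{1-\lam}2|\nabla|V_3,
\]
and let $B(V,W)=B_\lam(V,W):=\inte\B V\cdot W$. The form $B$ is bounded on $X$. The map $\nabla V\mapsto\B V$ consists of Riesz transforms, so it is bounded on $L^p$ for $1<p<\infty$. Given $\eps>0$ and $x_0\in\R^2$, we write
\[
u(y):=m(x_0+\eps y),\qquad U:=u+e_3,\qquad z:=U_3=\tfrac12|U|^2,\qquad \eta:=\sigma\eps,
\]
so that
\[
E_{\kappa,\delta}(m)=\Q(U),\quad\text{where}\quad \Q(V):=\|\nabla V\|_2^2+\eps^2\|V'\|_2^2+\eta B(V,V).
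\]

\begin{lem}\label{ident}
Let $m$ be a minimizer of (\ref{e}), where $\delta=0$ and $M=\infty$ are allowed. Then
\begin{equation}\label{EL}
-\Delta u+\eps^2u'+\eta\B U=\Lambda u,\qquad \Lambda:=|\nabla u|^2+\eps^2|u'|^2+\eta\, u\cdot\B U,
\end{equation}
the function $t\mapsto B(S_tU,S_tU)$ is minimal at $t=0$, and the Pohozaev identities
\begin{equation}\label{Poh}
2\eps^2\|u'\|_2^2+\eta B(U,U)=0,\qquad B(U,JU)=0
\end{equation}
hold. With $\alpha:=\eta(1-\lam)/2$, we have the conservation law
\begin{equation}\label{cons}
\begin{gathered}
(-\Delta+\eps^2)u'-\alpha\nabla|\nabla|^{-1}\dv u'=\dv\big(\T(u',z)+\eta\lam zI\big)+G,\\
G:=\eps^2zu'+\eta z(\B U)'-\eta(\B U)_3u'.
\end{gathered}
\end{equation}
Finally, if $\tilde u\in\h$, $\tilde U=\tilde u+e_3$ and $v=\tilde u-u$, then
\begin{equation}\label{diff}
\Q(\tilde U)-\Q(U)=\Q(v)-\inte\Lambda|v|^2,\qquad 2v_3=v\cdot(U+\tilde U).
\end{equation}
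\end{lem}

\noindent\textbf{Proof.} The variations $(u+t\phi)/|u+t\phi|$ with $\phi\in H^1\cap L^\infty$ are admissible for small $t$, and give (\ref{EL}) with these test functions. The variations $u(\cdot/\rho)$ and $S_tu$ give (\ref{Poh}) and the minimality in $t$. To get (\ref{cons}), multiply the horizontal part of (\ref{EL}) by $-u_3=1-z$, multiply the third component by $u'$, and add. The terms containing $\Lambda$ cancel. Testing (\ref{EL}) with $v$ and using $2u\cdot v=-|v|^2$ gives the first identity of (\ref{diff}). The second follows from $2U_3=|U|^2$. \qed

\begin{lem}\label{reg}
Suppose that $u_k\in\h$, that $\nabla u_k$ converges in $L^2$, and that $f_k:=-\Delta u_k-|\nabla u_k|^2u_k$ is bounded in $L^2$. Then $\nabla u_k$ is bounded in $H^1$, and hence converges in $L^4$.
\end{lem}

\noindent\textbf{Proof.} By \cite[Theorem 1.1]{ST}, if $w\in H^1(B_1)$ solves $-\Delta w=\Omega\cdot\nabla w+f$ with $\Omega$ antisymmetric and small in $L^2(B_1)$, then $\|w\|_{W^{2,4/3}(B_{1/2})}\le C(\|f\|_{L^{4/3}(B_1)}+\|w\|_{L^1(B_1)})$. We apply this to $u_k$ minus its mean, with $\Omega^{ij}=u_k^i\nabla u_k^j-u_k^j\nabla u_k^i$. The smallness holds on all discs of some radius $r_0$ independent of $k$, and so
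\[
\|\nabla u_k\|_{L^4(B_{r_0/2}(x))}\le C\big(\|\nabla u_k\|_{L^2(B_{r_0}(x))}+\|f_k\|_{L^2(B_{r_0}(x))}\big).
\]
Summing fourth powers over a covering gives $\|\nabla u_k\|_4\le C$. Hence $\|\Delta u_k\|_2\le C$. \qed
\vskip 0.1truein

For a minimizer, (\ref{EL}) gives $|\Delta u+|\nabla u|^2u|\le\eps^2|u'|+\eta|\B U|$. Therefore $m+e_3\in H^2$, and $m$ is continuous and tends to $-e_3$ at infinity. We call $m$ {\em centered} if
\begin{equation}\label{center}
\inte x\,(m_3)_+^2\,dx=0.
\end{equation}
Each minimizer has exactly one centered translate, and the action of $O(2)$ preserves (\ref{center}).

The next lemma takes the place of decay estimates.

\begin{lem}\label{low}
Let $0<\eps<\frac12$, $\ell:=|\log\eps|$ and $\alpha\ge0$. Suppose that $W\in H^1(\R^2;\R^2)$ solves
\begin{equation}\label{lin}
(-\Delta+\eps^2)W-\alpha\nabla|\nabla|^{-1}\dv W=\dv T+G,\qquad T,\,G\in L^1.
\end{equation}
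\begin{enumerate}
\item We have $\|W\|_2\le C\big(\|\nabla W\|_2+\sqrt\ell\,\|T\|_1+\eps^{-1}\|G\|_1\big)$.
\item Consider a sequence of such solutions with $\eps\to0$, $\alpha+\|G\|_1=o(\eps)$, $\|\nabla W\|_2\le C$ and $T\wto T_0$ weakly in $L^1$. Call the matrix $A:=\inte T_0$ its {\em moment}. Then $|\widehat W(\zeta)|\le C/|\zeta|$. If $\tilde W$ is a second such sequence, with the same $\eps$ and with moment $\tilde A$, then
\begin{equation}\label{log}
\frac1\ell\inte W\cdot\tilde W\to\frac{A:\tilde A}{4\pi}.
\end{equation}
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} We use $\widehat W(\zeta)=\inte e^{-iy\cdot\zeta}W$. The symbol of the operator in (\ref{lin}) is $(|\zeta|^2+\eps^2)I+\alpha\,\zeta\otimes\zeta/|\zeta|$, and so
\[
|\widehat W(\zeta)|\le\frac{|\zeta|\,\|T\|_1+\|G\|_1}{|\zeta|^2+\eps^2}.
\]
This gives the pointwise bound in (2). Using it for $|\zeta|\le1$, and $\|\nabla W\|_2$ for $|\zeta|\ge1$, we get (1).

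In case (2), the symbol equals $(|\zeta|^2+\eps^2)(I+o(1))$ uniformly in $\zeta$. A weakly convergent sequence in $L^1$ is tight. Hence, given $\gamma>0$, there is $\rho>0$ such that eventually $|\widehat T(\zeta)-A|\le\gamma$ for $|\zeta|\le\rho$. It follows that eventually
\[
\Big\|\widehat W-\frac{iA\zeta}{|\zeta|^2+\eps^2}\Big\|_{L^2(B_\rho)}\le C\gamma\sqrt\ell,\qquad \|\widehat W\|_{L^2(\R^2\setminus B_\rho)}\le\frac C\rho .
\]
Since $\int_{B_\rho}(A\zeta\cdot\tilde A\zeta)(|\zeta|^2+\eps^2)^{-2}d\zeta=\pi\ell\,A:\tilde A+O(1)$, Plancherel's theorem gives (\ref{log}). \qed
\vskip 0.1truein

We next recall two known facts about the map (\ref{Phi}), which solves $-\Delta\Phi=|\nabla\Phi|^2\Phi$.
\begin{enumerate}
\item[(A)] {\em Rigidity} \cite{BMS}. For each $m\in\h$ of degree one there are $S\in SO(3)$, $\rho>0$ and $x_0\in\R^2$ such that $\|\nabla(m(x_0+\rho\,\cdot)-S\Phi)\|_2^2\le C(\|\nabla m\|_2^2-8\pi)$, where $C$ is universal.
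\item[(B)] {\em Non-degeneracy} \cite{Sm}, see also \cite{BMS}. If $\nabla\xi\in L^2$ and $\xi\cdot\Phi=0$, then $\|\nabla\xi\|_2^2\ge\inte|\nabla\Phi|^2|\xi|^2$. Equality holds exactly for the fields $a\times\Phi+\Phi\times(\tilde a\times\Phi)$ with $a,\tilde a\in\R^3$.
\end{enumerate}
Put $\Psi_\theta:=S_\theta\Phi+e_3\in X$, $\Psi:=\Psi_0$ and $D_\theta:=-y\cdot\nabla\Psi_\theta$. The third component of $\Psi_\theta$ is $z_0:=\Phi_3+1$. The fields in (B) which belong to $L^4$ are those which vanish at infinity. For the map $S_\theta\Phi$ they are therefore spanned by
\begin{equation}\label{ker}
\partial_1\Psi_\theta,\quad\partial_2\Psi_\theta,\quad D_\theta,\quad J\Psi_\theta .
\end{equation}

A direct computation gives $\inte\Phi'\cdot\nabla\Phi_3=4\pi$, and hence
\begin{equation}\label{mom}
\inte\T\big(\Psi_\theta'(\cdot/\rho),z_0(\cdot/\rho)\big)=4\pi\rho S_\theta.
\end{equation}
The Fourier transforms of $z_0$ and $\Phi'$ have moduli $4\pi K_0(|\zeta|)$ and $4\pi K_1(|\zeta|)$, where the Bessel functions satisfy $\int_0^\infty t^2K_0^2=\frac{\pi^2}{32}$ and $\int_0^\infty t^2K_1^2=\frac{3\pi^2}{32}$. As in \cite{BMS}, this yields
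\begin{equation}\label{H}
H_\lam(\theta):=B_\lam(\Psi_\theta,\Psi_\theta)=-8\pi\lam\cos\theta+\frac{\pi^3}8(1-\lam)(3\cos^2\theta-1).
\end{equation}
The minimum of $H_\lam$ is negative. Modulo $2\pi$, it is attained exactly at $\pm\theta_0$, where $\theta_0\in[0,\frac\pi2]$ and $\cos\theta_0=\min\{1,\frac{32\lam}{3\pi^2(1-\lam)}\}$. With $\lam_c:=\frac{3\pi^2}{32+3\pi^2}$, we have
\begin{equation}\label{lc}
\theta_0=0\iff\lam\ge\lam_c,\qquad H_\lam''(\pm\theta_0)=0\iff\lam=\lam_c.
\end{equation}

In the rest of this section and in Section 3, we fix $M\in[16\pi,\infty)$ and parameters $(\kappa_k,\delta_k)$ with
\begin{equation}\label{small}
\sigma_k\to0,\qquad\lam_k\to\lam_0\in[0,1].
\end{equation}
We write $H=H_{\lam_0}$ and $g:=-\min H>0$, and we often omit the index $k$. Since $|\nabla m_3|\le|m'||\nabla m|$, the Sobolev inequality $\|m_3+1\|_2\le C\|\nabla m_3\|_1$ gives
\begin{equation}\label{L2}
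\|m+e_3\|_2+|B(m+e_3,m+e_3)|\le C\|m'\|_2\quad\text{for } m\in\A_M.
\end{equation}
In particular $E_{\kappa,\delta}(m)\ge\|\nabla m\|_2^2-C\sigma^2$ on $\A_M$.

Let $\chi$ be a cut-off function equal to $1$ on $B_1$ and supported in $B_2$. For $R\ge2$, put $w=\chi(y/R)y/|y|^2$, $\Phi^R:=(-2w,|w|^2-1)/(1+|w|^2)$ and $\Psi^R:=\Phi^R+e_3$. Then $\Phi^R=\Phi$ on $B_R$ and, using $\dot W^{1,4/3}\subset\dot H^{1/2}$,
\begin{equation}\label{trunc}
\begin{gathered}
\|\nabla\Phi^R\|_2^2\le8\pi+CR^{-2},\qquad\|\Psi^R\|_2^2\le C\log R,\\
\|\nabla(\Psi^R-\Psi)\|_2\le CR^{-1},\qquad\|\Psi^R-\Psi\|_X\le CR^{-\frac12}.
\end{gathered}
\end{equation}
Shrinking these maps shows that $e(\kappa,\delta)\le8\pi$ for all parameters. Hence, for large $k$, maps with $\|\nabla m\|_2^2\ge16\pi$ do not compete, and the minimizer of \cite[Theorem 2.1]{BMS} is a minimizer over $\A_M$.

The next proposition is a version of \cite[Theorem 2.2]{BMS}. We need it with varying $\lam$ and in stronger norms.

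\begin{prop}\label{spike}
Assume (\ref{small}), let $m_k$ be centered minimizers, and set
\begin{equation}\label{eps}
\eps_k:=\frac{g\,\sigma_k}{16\pi|\log\sigma_k|},\qquad u_k(y):=m_k(\eps_ky).
\end{equation}
Then along a subsequence there is $\theta\in\{\pm\theta_0\}$ such that
\[
U_k\to\Psi_\theta\ \text{ in } X\cap W^{1,4}\text{ and uniformly},\qquad\Lambda_k\to|\nabla\Phi|^2\ \text{ in }L^2.
\]
Moreover, Lemma \ref{low}(2) applies to $u_k'$ with moment $4\pi S_\theta$. In particular $\|u_k'\|_2^2/\ell_k\to8\pi$ and $\|U_k\|_2\le C\sqrt{\ell_k}$.
\end{prop}

\noindent\textbf{Proof.} Take the test map $S_{\theta_0}\Phi^R(x/\rho)$ with $R=\sigma^{-2}$. By (\ref{trunc}), its energy is at most $8\pi+C\sigma^4+C\rho^2|\log\sigma|-\frac12g\sigma\rho$. Optimizing in $\rho$ gives $e(\kappa,\delta)\le8\pi-c\sigma^2/|\log\sigma|$. On the other hand, (\ref{Poh}) gives $e(\kappa,\delta)=\|\nabla m\|_2^2-\|m'\|_2^2$ and, with (\ref{L2}), $\|m'\|_2\le C\sigma$. Thus
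\begin{equation}\label{apr}
\frac{c\sigma^2}{|\log\sigma|}+\big(\|\nabla m\|_2^2-8\pi\big)\le\|m'\|_2^2\le C\sigma^2 .
\end{equation}

Take $S,\rho,x_0$ from (A). For the moment let $u=m(x_0+\rho\,\cdot)$, and put $w:=u-S\Phi$ and $K:=\|u'\|_2$. Then $\|\nabla w\|_2\le C\rho K\le C\sigma$, $\|U\|_2\le CK$ and $\|U\|_4\le CK^{1/2}$. By (\ref{Poh}),
\[
2\rho^2K^2\le C\sigma\rho\big(\|\nabla\Phi\|_{4/3}\|U\|_4+\|\nabla w\|_2\|U\|_2\big)\le C\sigma\rho K^{\frac12}+C\sigma\rho^2K^2 .
\]
Hence $\rho K^{3/2}\le C\sigma$. Since $\rho K\ge c\sigma|\log\sigma|^{-1/2}$ by (\ref{apr}), we get $K\le C|\log\sigma|$.

Now let $R=\sigma^{-1/2}$ and let $\bar w$ be the mean of $w$ on $B_R$. Poincar\'e's inequality gives $\|w-\bar w\|_{L^2(B_R)}\le C\sigma^{1/2}$. Because $|S\Phi+w|=1$, the function $|\bar w|^2+2\bar w\cdot S\Phi$ is $O(\sigma^{1/2})$ in $L^2(B_1)$. The functions $1,\Phi_1,\Phi_2,\Phi_3$ are linearly independent on $B_1$, so $|\bar w|\le C\sigma^{1/2}$ and $\|w\|_{L^2(B_R)}\le C$. Taking the $L^2(B_R)$ norm of the identity $e_3-Se_3=U-w-S\Psi$, we obtain $R|e_3-Se_3|\le C|\log\sigma|$. Therefore $|S-S_{\theta_k}|\le C\sigma^{1/3}$ for some angles $\theta_k$, and we may assume $\theta_k\to\theta$. The field $V=U-S_{\theta_k}\Psi^R$ satisfies $\|\nabla V\|_2\le C\sigma^{1/3}$ and $\|V\|_2\le C|\log\sigma|$, so it tends to zero in $X$ by interpolation. Thus $U\to\Psi_\theta$ in $X$.

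Lemma \ref{reg} now gives convergence in $W^{1,4}$, hence uniform convergence and the convergence of $\Lambda$. Passing to the limit in $B(S_tU,S_tU)\ge B(U,U)$ shows that $\theta$ minimizes $H$.

Since $K\ge c$, we have $c\sigma|\log\sigma|^{-3/2}\le\rho\le C\sigma$, and so $|\log\rho|/|\log\sigma|\to1$. In (\ref{cons}), with $\rho$ in place of $\eps$,
\[
\eta\|z\|_1\le C\sigma\rho K^2\to0,\qquad\alpha+\|G\|_1\le C\big(\rho^2K+\sigma\rho(1+K)\big)=o(\rho).
\]
Thus Lemma \ref{low}(2) applies, and by (\ref{mom}) the moment is $4\pi S_\theta$. So $K^2/|\log\sigma|\to8\pi$, and (\ref{Poh}) gives $\rho/\eps_k\to1$. Finally, (\ref{center}) and the uniform convergence give $x_0/\rho\to0$. We may therefore replace $(x_0,\rho)$ by $(0,\eps_k)$, and the estimates just made remain valid. \qed
\vskip 0.1truein

We call the maps $u_k$ in (\ref{eps}) {\em normalized minimizers}. Note that
\begin{equation}\label{scales}
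\frac{\eps^2\ell}{\eta}\to\frac g{16\pi},\qquad\eps^2=o(\eta),\qquad\frac\eta\eps\,\ell^j=\sigma\ell^j\to0\ \text{ for every } j.
\end{equation}

\subsection{Proof of local uniqueness}

We now show that two normalized minimizers with the same limit coincide, except possibly when $\lam_0=\lam_c$. In that case their difference must be asymptotically a rotation mode.

\begin{prop}\label{uniq}
Assume (\ref{small}). Let $u_{1,k}\ne u_{2,k}$ be normalized minimizers such that $U_{1,k}$ and $U_{2,k}$ converge in $X$ to the same $\Psi_\theta$. Then $\lam_0=\lam_c$, and along a subsequence
\[
\xi_k:=\frac{u_{2,k}-u_{1,k}}{\|u_{2,k}-u_{1,k}\|_X}\wto c_1J\Psi\quad\text{in }X,\quad\text{where } c_1\ne0 .
\]
\end{prop}

\noindent\textbf{Proof.} We may assume that Proposition \ref{spike} applies to both sequences and that $\xi=\xi_k\wto\xi_0$ in $X$. We proceed in three steps.

\vskip 0.1truein
\noindent{\em Step 1.} There are constants $c_0,c_1$ such that
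\begin{equation}\label{step1}
\xi_0=c_0D_\theta+c_1J\Psi_\theta,\qquad\frac1\ell\inte u_i'\cdot\xi'\to8\pi c_0,\quad i=1,2.
\end{equation}

Since $\xi\cdot(u_1+u_2)=0$, we have $\xi_0\cdot S_\theta\Phi=0$. The two energies are equal, so (\ref{diff}) gives $\Q(\xi)=\inte\Lambda_1|\xi|^2$. As $|\xi|^2\wto|\xi_0|^2$ in $L^2$, we obtain
\begin{equation}\label{grad}
\limsup_{k\to\infty}\|\nabla\xi\|_2^2\le\inte|\nabla\Phi|^2|\xi_0|^2 .
\end{equation}
By (B), $\xi_0$ is a combination of the fields (\ref{ker}). Subtract the conditions (\ref{center}) for $u_1$ and $u_2$. Their integrands are supported in $B_2$ for large $k$, and in the limit we get $\inte y\,(\Phi_3)_+\xi_{0,3}=0$. The fields $D_\theta$ and $J\Psi_\theta$ do not contribute to this integral, while $\partial_j\Psi_\theta$ contributes $-\frac12e_j\inte(\Phi_3)_+^2$. This proves the first part of (\ref{step1}).

By (\ref{diff}) we have $\xi_3=\frac12\xi\cdot(U_1+U_2)$, and hence
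\begin{equation}\label{xi3}
\|\xi_3\|_Z\le C,\qquad\|\xi_3\|_1\le C\sqrt\ell\,\|\xi\|_2 .
\end{equation}
Subtracting the conservation laws (\ref{cons}), we see that $\xi'$ solves (\ref{lin}) with
\begin{align*}
T&=\T(\xi',z_1)+\T(u_2',\xi_3)+\eta\lam\xi_3I,\\
G&=\eps^2(\xi_3u_2'+z_1\xi')+\eta\big(\xi_3(\B U_2)'+z_1(\B\xi)'\big)-\eta\big((\B U_2)_3\,\xi'+(\B\xi)_3\,u_1'\big).
\end{align*}
Therefore
\[
\|T\|_1\le C\big(1+\eta\sqrt\ell\,\|\xi\|_2\big),\qquad\|G\|_1\le C\eta\big(\sqrt\ell+\|\xi\|_2\big).
\]
Lemma \ref{low}(1) and (\ref{xi3}) give $\|\xi\|_2\le C\sqrt\ell+C(\eta\ell+\sigma)\|\xi\|_2$, and so $\|\xi\|_2\le C\sqrt\ell$. By (\ref{scales}), it follows that $\|G\|_1=o(\eps)$ and
\[
T\wto\T(\xi_0',z_0)+\T(\Psi_\theta',\xi_{0,3})\quad\text{in }L^1.
\]
Thus Lemma \ref{low}(2) applies to $\xi'$. Differentiating (\ref{mom}) in $\rho$ and $\theta$, we find that its moment is $4\pi(c_0S_\theta+c_1JS_\theta)$. Since $S_\theta:S_\theta=2$ and $S_\theta:JS_\theta=0$, the second part of (\ref{step1}) follows from (\ref{log}).

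\vskip 0.1truein
\noindent{\em Step 2.} We have $c_0=0$ and $c_1H''(\theta)=0$.

Subtracting the dilation identities in (\ref{Poh}) gives
\[
\frac{2\eps^2\ell}{\eta}\cdot\frac1\ell\inte(u_1'+u_2')\cdot\xi'+B(U_1+U_2,\xi)=0 .
\]
By (\ref{scales}) and (\ref{step1}), the first term tends to $2gc_0$. Since $B_{\lam_0}(\Psi_\theta(\cdot/\rho),\Psi_\theta(\cdot/\rho))=\rho H(\theta)$, the second term tends to $c_0H(\theta)+c_1H'(\theta)=-gc_0$. Hence $c_0=0$. Subtracting the rotation identities in (\ref{Poh}) gives $B(\xi,JU_1)+B(U_2,J\xi)=0$. Since $B_{\lam_0}(\Psi_\theta,J\Psi_\theta)=\frac12H'(\theta)$ for all $\theta$, the limit is $\frac12c_1H''(\theta)=0$.

\vskip 0.1truein
\noindent{\em Step 3.} The limit $\xi_0$ is not zero.

Otherwise $\|\nabla\xi\|_2\to0$ by (\ref{grad}). Step 1 gives $|\widehat{\xi'}(\zeta)|\le C/|\zeta|$ and $\|\xi_3\|_2\le C$, so
\begin{equation}\label{interp}
\inte|\zeta||\widehat\xi\,|^2d\zeta\le C\rho+C\rho^{-1}\|\nabla\xi\|_2^2\quad\text{for all }\rho>0 .
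\end{equation}
Thus $\|\xi\|_X\to0$, which is impossible. Therefore $c_1\neq0$, and Step 2 and (\ref{lc}) give $\lam_0=\lam_c$ and $\theta=0$. \qed
\vskip 0.1truein

Fix a field $\omega=\chi_0(r)J\Psi$, where $\chi_0\in C_c^\infty(0,\infty)$ and $\inte\omega\cdot J\Psi=1$.

\begin{cor}\label{sym}
Assume (\ref{small}). For large $k$, every centered minimizer is axisymmetric.
\end{cor}

\noindent\textbf{Proof.} Otherwise, along a subsequence, there are normalized minimizers $u_{1,k}$ and $R_k\in SO(2)$ such that $u_{2,k}:=R_k\star u_{1,k}\ne u_{1,k}$ and $U_{1,k}\to\Psi_\theta$. The action of $SO(2)$ is isometric on $X$ and fixes $\Psi_\theta$ and $\omega$. Hence $U_{2,k}\to\Psi_\theta$ and $\inte\omega\cdot\xi_k=0$. This contradicts $c_1\ne0$ in Proposition \ref{uniq}. \qed

\section{Refined Analysis at the Transition}

The aim of this section is to prove uniqueness up to reflections when (\ref{small}) holds with $\lam_0=\lam_c$. Then $\theta_0=0$. Since $\B J\Psi=0$, the quadratic form $B_\lam$ evaluated at $t\Phi'+z_0e_3$ equals the right side of (\ref{H}) with $t$ in place of $\cos\theta$. Differentiating at $t=1$, we get
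\begin{equation}\label{Bc}
B_{\lam_c}(\Psi,\Phi')=0,\qquad B_{\lam_c}(\Phi',\Phi')>0 .
\end{equation}

We call fields of the form $q(r)e_\psi$ {\em azimuthal}. By Corollary \ref{sym}, a normalized minimizer splits as $U=P+Q$, where $P=p\,e_r+z\,e_3$ and $Q$ is azimuthal. These are the even and odd parts of $U$ under a reflection. So $P\to\Psi$ and $Q\to0$ in $X\cap W^{1,4}$. We have $\B Q=0$, the field $\B P$ has no azimuthal part, and $\Lambda$ is radial. With $L:=-\Delta+\eps^2-\Lambda$, equation (\ref{EL}) therefore splits into
\begin{equation}\label{split}
-\Delta P+\eps^2P'+\eta\B P=\Lambda(P-e_3),\qquad LQ=0 .
\end{equation}
We first separate the amplitude $s:=\inte\omega\cdot Q\to0$ of $Q$ from its shape, in a way that makes sense also for $Q=0$.

\begin{lem}\label{shape}
For large $k$ there are an azimuthal field $\varphi\in H^1$ and a number $\nu\ge0$ such that
\begin{equation}\label{phi}
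L\varphi=\nu\omega,\qquad\inte\omega\cdot\varphi=1,\qquad Q=s\varphi,\qquad s\nu=0,
\end{equation}
and
\begin{equation}\label{rot}
\eta B(P,J\varphi)=\nu t,\quad\text{where}\quad t:=\inte\omega\cdot JP\to1 .
\end{equation}
Moreover, $\varphi\to J\Psi$ in $X\cap W^{1,4}$ and $\|\varphi\|_2^2/\ell\to8\pi$.
\end{lem}

\noindent\textbf{Proof.} An azimuthal field $\phi=q\,e_\psi$ has $|\nabla\phi|^2=q_r^2+q^2/r^2$, and so $\|\phi\|_\infty\le C\|\nabla\phi\|_2$. Hence $\inte|\nabla\Phi|^2|\phi|^2$ is weakly continuous on the Hilbert space of azimuthal fields with norm $\|\nabla\phi\|_2$. These fields are tangent to $\Phi$, and among them equality in (B) holds only for multiples of $J\Psi$. It follows that
\begin{equation}\label{gap}
\|\nabla\phi\|_2^2-\inte|\nabla\Phi|^2|\phi|^2\ge c\|\nabla\phi\|_2^2\quad\text{if $\phi$ is azimuthal and }\inte\omega\cdot\phi=0 .
\end{equation}
Now $|\nabla u|^2+\eps^2|u'|^2\to|\nabla\Phi|^2$ in $L^1$, and $\eta\inte|\B U||\phi|^2\le C\sigma\|\nabla\phi\|_2\,\eps\|\phi\|_2$. Thus, for large $k$ and all $\phi\in H^1$ as in (\ref{gap}),
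\begin{equation}\label{gapk}
\langle L\phi,\phi\rangle\ge c\big(\|\nabla\phi\|_2^2+\eps^2\|\phi\|_2^2\big).
\end{equation}
Consequently $\langle L\phi,\phi\rangle$ has a unique minimizer $\varphi$ among azimuthal $H^1$ fields with $\inte\omega\cdot\phi=1$. Since $L$ preserves azimuthal fields, $L\varphi=\nu\omega$ with $\nu=\langle L\varphi,\varphi\rangle$.

Applying (\ref{gapk}) to $Q-s\varphi$ gives $Q=s\varphi$, and then $s\nu=0$. If $s=0$, then $\varphi$ is tangent to $u$ and $\B\varphi=0$. In this case we use (\ref{diff}) with $\tilde u=(u+\rho\varphi)/|u+\rho\varphi|$ and let $\rho\to0$. The minimality of $u$ gives $\nu\ge0$.

By (\ref{split}), the azimuthal field $JP$ solves $L(JP)=-\eta J\B P$. Testing with $\varphi$ gives (\ref{rot}). Applying (\ref{gapk}) to $d:=JP-t\varphi$, we also get
\[
c\big(\|\nabla d\|_2^2+\eps^2\|d\|_2^2\big)\le\eta B(P,Jd)\le C\eta\sqrt\ell\,\|\nabla d\|_2 .
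\]
Hence $\|d\|_{H^1}\le C\sigma\sqrt\ell\to0$, and $\varphi\to J\Psi$ in $X$. Since $\|u'\|_2^2=\|t\varphi+d\|_2^2+s^2\|\varphi\|_2^2$, we obtain $\|\varphi\|_2^2/\ell\to8\pi$. Finally, $\nu=O(\eta)$ by (\ref{rot}), so $\Delta\varphi=(\eps^2-\Lambda)\varphi-\nu\omega$ is bounded in $L^2$. This gives the convergence in $W^{1,4}$. \qed

\subsection{Proof of uniqueness at the transition}

For $s\ne0$, identity (\ref{rot}) is the rotation identity of (\ref{Poh}) divided by $s$. As the following proof shows, it is non-degenerate in the variable $s^2$.

\begin{prop}\label{crit}
Assume (\ref{small}) with $\lam_0=\lam_c$. For large $k$, the centered minimizer is unique up to a reflection.
\end{prop}

\noindent\textbf{Proof.} Suppose not. After reflections, along a subsequence there are normalized minimizers $u_1\ne u_2$ with $0\le s_1\le s_2$. By Proposition \ref{uniq} we may assume $s_1<s_2$, so that $\nu_2=0\le\nu_1$. Put $\tau_i:=s_i^2\to0$ and
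\[
N:=\|P_2-P_1\|_X+\|\varphi_2-\varphi_1\|_X+\tau_2-\tau_1,\qquad[f]:=\frac{f_2-f_1}N .
\]
Along a subsequence, $[P]\wto\dot P$ and $[\varphi]\wto\dot\varphi$ in $X$, and $[\tau]\to\dot\tau\ge0$. The amplitude enters the equations only through $\tau$, since
\begin{equation}\label{zL}
\begin{gathered}
2z=|P|^2+\tau|\varphi|^2,\\
\Lambda=|\nabla P|^2+\tau|\nabla\varphi|^2+\eps^2(2z-z^2)+\eta(P-e_3)\cdot\B P .
\end{gathered}
\end{equation}
In particular $\|[z]\|_Z\le C$. Also $[\Lambda]=\mu+\tilde\mu$, where $\|\tilde\mu\|_2\le C\eta$ and
\[
\mu:=\nabla(P_1+P_2):\nabla[P]+\tau_1\nabla(\varphi_1+\varphi_2):\nabla[\varphi]+[\tau]|\nabla\varphi_2|^2 .
\]
Set $\xi_0:=\dot P+\frac12\dot\tau\Phi'$. Then $\mu\wto\dot\Lambda:=2\nabla\Phi:\nabla\xi_0$ in $L^{4/3}$. By (\ref{split}) and (\ref{phi}),
\begin{equation}\label{deq}
\begin{gathered}
-\Delta[P]+\eps^2[P']+\eta\B[P]=\Lambda_1[P]+[\Lambda](P_2-e_3),\\
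L_1[\varphi]=[\Lambda]\varphi_2+[\nu]\omega,\qquad\inte\omega\cdot[\varphi]=0 .
\end{gathered}
\end{equation}
Testing the second equation with $\omega$ shows that $[\nu]$ is bounded, and we may assume $[\nu]\to\dot\nu$.

\vskip 0.1truein
\noindent{\em Step 1.} We have $K:=\|[P]\|_2+\|[\varphi]\|_2\le C\sqrt\ell$, and Lemma \ref{low}(2) applies to $[P']$ and $[\varphi]$.

The computation leading to (\ref{cons}), applied to (\ref{split}), shows that (\ref{cons}) holds with $(P',P)$ in place of $(u',U)$. In particular $P_i'$ has moment $4\pi I$. The same computation, applied to $L\varphi=\nu\omega$ and the third component of (\ref{split}), gives
\[
(-\Delta+\eps^2)\varphi=\dv\T(\varphi,z)+\nu(1-z)\omega+\eps^2z\varphi-\eta(\B P)_3\,\varphi .
\]
The field $(1-z)\omega$ is azimuthal, so it equals $\dv(hJ)$ for a radial function $h$ which has fixed compact support and converges uniformly. Hence $[P']$ and $[\varphi]$ solve (\ref{lin}) with, respectively,
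\begin{align*}
T&=\T([P'],z_1)+\T(P_2',[z])+\eta\lam[z]I,\\
T&=\T([\varphi],z_1)+\T(\varphi_2,[z])+[\nu]h_1J .
\end{align*}
In both cases each term of $G$ is $O(\eta)$ times a product of two $L^2$ functions, as in Proposition \ref{uniq}, and $\|G\|_1\le C\eta(\sqrt\ell+K)$. By (\ref{zL}), $\|[z]\|_1\le C(\ell+\sqrt\ell K)$. Lemma \ref{low}(1) now gives $K\le C\sqrt\ell+C(\eta\ell+\sigma)K$. Thus $K\le C\sqrt\ell$, $\|G\|_1=o(\eps)$, and both tensors $T$ converge weakly in $L^1$.

\vskip 0.1truein
\noindent{\em Step 2.} The limits $\dot P$, $\dot\varphi$ and $\dot\tau$ vanish.

The constraint $|P-e_3|^2+\tau|\varphi|^2=1$ gives $\xi_0\cdot\Phi=0$. From (\ref{deq}) and $-\Delta\Phi'=|\nabla\Phi|^2\Phi'$ we get $-\Delta\xi_0=|\nabla\Phi|^2\xi_0+\dot\Lambda\Phi$. The right side is in $L^{4/3}$, so we may test with $\xi_0\in X$ and find equality in (B). As $\xi_0$ is fixed by $O(2)$, it follows from (\ref{ker}) that $\xi_0=c_0D_0$.

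By (\ref{mom}), the moment of $[P']$ is then $(4\pi c_0-2\pi\dot\tau)I$. Using (\ref{log}), Lemma \ref{shape} and $\tau_1\to0$, we obtain
\[
\frac1\ell\big[\|u'\|_2^2\big]=\frac1\ell\big[\|P'\|_2^2\big]+\frac1\ell\big[\tau\|\varphi\|_2^2\big]\to(16\pi c_0-8\pi\dot\tau)+8\pi\dot\tau=16\pi c_0 .
\]
By (\ref{Bc}), $[B(U,U)]=[B(P,P)]\to2B_{\lam_c}(\Psi,\dot P)=-gc_0$. The difference of the dilation identities therefore gives $2gc_0-gc_0=0$. Hence $c_0=0$, $\dot P=-\frac12\dot\tau\Phi'$ and $\dot\Lambda=0$.

The second line of (\ref{deq}) now yields $-\Delta\dot\varphi-|\nabla\Phi|^2\dot\varphi=\dot\nu\omega$ and $\inte\omega\cdot\dot\varphi=0$. So $\dot\varphi=0$ by (\ref{gap}). Finally, (\ref{rot}) and $\nu_2=0\le\nu_1$ give $[B(P,J\varphi)]\le0$. Since $J\varphi_i\to-\Phi'$, the limit of this inequality is
\[
\tfrac12\dot\tau\,B_{\lam_c}(\Phi',\Phi')\le0 .
\]
By (\ref{Bc}) and $\dot\tau\ge0$, we conclude that $\dot\tau=0$ and $\dot P=0$.

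\vskip 0.1truein
\noindent{\em Step 3.} We derive a contradiction.

Let $V$ be $[P]$ or $[\varphi]$. Testing the corresponding equation of (\ref{deq}) with $V$ gives
\[
\|\nabla V\|_2^2\le C\eta+\inte\Lambda_1|V|^2+C\inte|\mu||V|+C\eta\sqrt\ell .
\]
By Step 2, $V$ is bounded in $L^4$ and tends to zero in $L^4_{loc}$. Since $\nabla P_i$ and $\nabla\varphi_i$ converge in $L^4$, the products $|\nabla P_i||V|$ and $|\nabla\varphi_i||V|$ tend to zero in $L^2$. So the right side tends to zero. By Step 1, the bound (\ref{interp}) holds for $V$, and hence $\|V\|_X\to0$. Together with $[\tau]\to0$, this contradicts the definition of $N$. \qed

\section{Local Uniqueness: $0<\kappa<4/\pi$}

In this section we treat the case where $\delta\to0$ while $\kappa$ stays away from zero. The limit problem is then the local model, for which we need the following lemma. Its first part is due to \cite{DMSS}. We derive all three parts from a calibration in Appendix A.

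\begin{lem}\label{local}
For $0<\kappa<4/\pi$ there is a map $m^\kappa\in\h$ of N\'eel type and of degree one with the following properties.
\begin{enumerate}
\item It minimizes $E_{\kappa,0}$ among all degree one maps in $\h$.
\item If $m_k\in\h$ have degree one, $m_k+e_3$ is bounded in $H^1$ and $E_{\kappa,0}(m_k)\to E_{\kappa,0}(m^\kappa)$, then after translations $\|m_k-m^\kappa\|_{H^1}\to0$.
\item Let $\Q^\kappa$ and $\Lambda^\kappa$ be the form and the multiplier of Lemma \ref{ident} for $m^\kappa$, with $\eps=1$ and $\delta=0$. If $\xi\in H^1$, $\xi\cdot m^\kappa=0$ and $\Q^\kappa(\xi)\le\inte\Lambda^\kappa|\xi|^2$, then $\xi\in\operatorname{span}\{\partial_1m^\kappa,\partial_2m^\kappa\}$.
\end{enumerate}
\end{lem}

We now choose $M_0\ge16\pi$ such that
\begin{equation}\label{M0}
\|\nabla m^\kappa\|_2^2<M_0\quad\text{for all }0<\kappa\le\bar\kappa .
\end{equation}
This is possible because, for fixed $\kappa_*\in(\bar\kappa,4/\pi)$ and $t=\kappa/\kappa_*$,
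\[
8\pi\ge E_{\kappa,0}(m^\kappa)\ge(1-t)\|\nabla m^\kappa\|_2^2+tE_{\kappa_*,0}(m^{\kappa_*}).
\]
Moreover, for $m=m^\kappa$, (\ref{Poh}) gives $\|m'\|_2\le\kappa\|\nabla m_3\|_2<\kappa\|\nabla m\|_2$. Hence $8\pi\ge\|\nabla m\|_2^2-\|m'\|_2^2>(1-\kappa^2)\|\nabla m\|_2^2$, and $M_0=16\pi$ is allowed if $\bar\kappa\le1/\sqrt2$.

\begin{prop}\label{large}
Let $M\in[M_0,\infty)$, $\kappa_k\to\kappa\in(0,\bar\kappa]$ and $\delta_k\to0$. For large $k$, $e(\kappa_k,\delta_k)$ has exactly one minimizer up to translations.
\end{prop}

\noindent\textbf{Proof.} We take $\eps=1$ and write $E_k$, $e_k$, $\Q_k$ for the objects with parameters $(\kappa_k,\delta_k)$. Since
\[
\Q_k(V)=\|\nabla V\|_2^2+\|V'\|_2^2+2\kappa_k\inte V_3\dv V'+O\big(\delta_k\|V\|_{H^1}^2\big),
\]
we have for large $k$
\begin{equation}\label{Gar}
\Q_k(V)\ge\tfrac12\|V\|_{H^1}^2-C\|V_3\|_2^2 .
\end{equation}
By (\ref{M0}), $e_k\le E_{\kappa,0}(m^\kappa)+o(1)$. If $m_k\in\A_M$ and $E_k(m_k)\le e_k+\frac1k$, then $m_k+e_3$ is bounded in $H^1$ by (\ref{L2}), and Lemma \ref{local}(2) applies. Hence there are $\gamma_k\to0$ such that every such map has a translate within $H^1$ distance $\gamma_k$ of $m^\kappa$.

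To prove existence, fix a large $k$ and take a minimizing sequence $n_j$ in this ball, with weak limit $n$. Then $n$ lies in the ball, and so in $\A_M$. For $v_j=n_j-n$ we have $E_k(n_j)=E_k(n)+\Q_k(v_j)+o(1)$ as $j\to\infty$. Also $2v_{j,3}=|v_j|^2+2v_j\cdot(n+e_3)$, so that $\|v_{j,3}\|_2\le C\gamma_k\|v_j\|_{H^1}+o(1)$. By (\ref{Gar}), $\liminf_j\Q_k(v_j)\ge0$. Thus $n$ is a minimizer.

Suppose next that, along a subsequence, there are minimizers $m_{1,k},m_{2,k}\to m^\kappa$ which are not translates of each other. Replace $m_{2,k}$ by the translate $m_{2,k}(\cdot+x_k)$, $|x_k|\le1$, closest to $m_{1,k}$ in $L^2$. Then $x_k\to0$, and $\xi:=(m_2-m_1)/\|m_2-m_1\|_{H^1}$ satisfies $\inte\xi\cdot\partial_jm_2=0$ for $j=1,2$. Let $\xi\wto\xi_0$ in $H^1$. Then $\xi_0$ is tangent to $m^\kappa$ and orthogonal in $L^2$ to each $\partial_jm^\kappa$.

By (\ref{diff}), $\Q_k(\xi)=\inte\Lambda_1|\xi|^2$ and $\xi_3\to\xi_{0,3}$ strongly in $L^2$. By Lemma \ref{reg}, $\Lambda_1\to\Lambda^\kappa$ in $L^2$. Hence $\Q^\kappa(\xi_0)\le\inte\Lambda^\kappa|\xi_0|^2$, and Lemma \ref{local}(3) gives $\xi_0=0$. Then $\Q_k(\xi)\to0$ and $\|\xi_3\|_2\to0$, which contradicts (\ref{Gar}). \qed

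\vskip 0.1truein
\noindent\textbf{Proof of Theorem \ref{thmA}.} If the theorem is false, it fails along a sequence with $\delta_k\to0$, $\kappa_k\to\kappa\in[0,\bar\kappa]$ and $\lam_k\to\lam_0$.

If $\kappa>0$, Proposition \ref{large} gives a unique centered minimizer for large $k$. It is fixed by $O(2)$, and so it is of N\'eel type.

If $\kappa=0$, then (\ref{small}) holds. For large $k$ minimizers exist, as noted after (\ref{trunc}), and the centered ones are axisymmetric by Corollary \ref{sym}. For $\lam_0=\lam_c$, uniqueness is Proposition \ref{crit}. For $\lam_0\ne\lam_c$, suppose that along a subsequence there are two normalized minimizers which are neither equal nor mirror images. A reflection exchanges $\Psi_{\theta_0}$ and $\Psi_{-\theta_0}$. By Proposition \ref{spike}, we may therefore assume that both have the same limit, which contradicts Proposition \ref{uniq}.

In each case the conclusion holds for large $k$, a contradiction. \qed

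\vskip 0.1truein
\noindent\textbf{Proof of Theorem \ref{thmB}.} We argue along a sequence as above. Note that $\lam=\lam_c$ means $\kappa/\delta=3\pi^2/32$.

In case (1), the situation $\kappa>0$ was just treated. If $\kappa=0$, then $\lam_0>\lam_c$ and $\theta_0=0$. A normalized minimizer and its mirror image have the same limit $\Psi$, so they coincide for large $k$ by Proposition \ref{uniq}.

In case (2) we have $\kappa=0$, $\lam_0<\lam_c$ and $0<\theta_0\le\frac\pi2$. A normalized minimizer and its mirror image have the different limits $\Psi_{\pm\theta_0}$. Both are centered, so they are not translates of each other. By Theorem \ref{thmA} there is no further minimizer. \qed

\appendix
\section{Appendix: The Proof of Lemma \ref{local}}

The use of a calibration built from the monotone radial profile is due to \cite{DMSS}, and we claim no novelty for it. We give a full proof because we need the remainder term.

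We look for $m^\kappa=(-\sin f(r)\,e_r,-\cos f(r))$, where $f(0)=\pi$, $f(\infty)=0$ and
\begin{equation}\label{ode}
f_{rr}+\frac{f_r}r-\frac{\sin f\cos f}{r^2}+\frac{\kappa\sin^2f}r-\sin f\cos f=0 .
\end{equation}
Put $a:=-f_r$, $b:=\frac{\sin f}r$, $\Pi:=r^2(a^2-b^2)$ and $h:=\frac r2(\sin^2f+b^2-a^2)$. Then
\begin{equation}\label{ab}
\begin{gathered}
a_r=-\frac{a+b\cos f}r+\kappa b\sin f-\sin f\cos f,\qquad b_r=-\frac{b+a\cos f}r,\\
\Pi_r=2r^2a\sin f\,(\kappa b-\cos f),\qquad h_r=\tfrac12(\sin^2f+a^2-b^2)-\kappa a\sin^2f .
\end{gathered}
\end{equation}

\vskip 0.1truein
\noindent{\em The construction of the profile.} With $f=\pi-rw$, (\ref{ode}) states that $w_{rr}+3w_r/r$ is a smooth function of $(r,w)$. So for each $\alpha\ge0$ there is a unique global solution with $f(0)=\pi$ and $f_r(0)=-\alpha$, depending continuously on $\alpha$. For $\alpha>0$, let $(0,r_\alpha)$ be the maximal interval on which $f>0$ and $a>0$. Define
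\[
I_1:=\{\alpha:\ r_\alpha<\infty,\ f(r_\alpha)=0\},\qquad I_2:=\{\alpha:\ \Pi<0\text{ somewhere in }(0,r_\alpha)\}.
\]
For $\alpha\in I_1$ we have $a(r_\alpha)>0$, by uniqueness for (\ref{ode}). Thus both sets are open. Where $\Pi<0$, the function $\kappa b-\cos f$ decreases by (\ref{ab}). So once $\Pi$ becomes negative, it decreases up to $r_\alpha$. Hence $I_1\cap I_2=\emptyset$.

Small $\alpha$ are not in $I_1$. Indeed, for $\alpha\in I_1$ we have $h(r_\alpha)<0$ and $h_r\ge a(\sin f-\kappa\sin^2f)-\frac12b^2$. Integration gives $\int_0^\infty b^2dr>4-\pi\kappa>0$. But $|b|\le\min\{|w|,1/r\}$, so this integral tends to zero as $\alpha\to0$.

Large $\alpha$ are not in $I_2$. With $\rho=2/\alpha\to0$, we have $f(\rho y)\to2\arctan(1/y)$ in $C^1_{loc}[0,\infty)$. By (\ref{ab}), $\Pi>0$ on $(0,\rho]$ and $\Pi(\rho)\ge c\rho$. As long as $r<r_\alpha$ and $\Pi\ge0$, the function $r\tan(f/2)$ is nonincreasing, so $f\le2\rho/r$ and $\Pi_r\ge-4\rho ra$. Therefore $\Pi\ge c\rho/2$ for $\rho\le r<\min\{r_\alpha,r_0\}$, where $r_0=c/(8\pi)$. If $r_\alpha\ge r_0$, this gives $4\rho/r_0\ge f(r_0/2)\ge\sqrt{c\rho/2}\,\log2$, which is false for small $\rho$. So $\Pi>0$ on $(0,r_\alpha)$.

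By connectedness, some $\alpha>0$ lies in neither set. For this $\alpha$ we have $a\ge b>0$, $r_\alpha=\infty$ and $f(\infty)=0$.

We next claim that
\begin{equation}\label{tri}
0\le a-b<\sin f<a+b\quad\text{on }(0,\infty).
\end{equation}
By (\ref{ab}), the functions $y_\pm:=a\pm b-\sin f$ satisfy
\[
(y_\pm)_r=A_\pm y_\pm+b\,(\kappa\sin f-1\mp2\cos f),\qquad A_\pm:=\cos f-\frac{1\pm\cos f}r .
\]
As $f$ decreases from $\pi$ to $0$, the function $\pm(\kappa\sin f-1\mp2\cos f)$ changes sign exactly once, from positive to negative. Hence $Y_\pm:=\pm y_\pm\exp(-\int_1^rA_\pm)$ first increases and then decreases. As $r\to0$ the exponential is bounded, $y_+\to2\alpha$ and $y_-\to0$. As $r\to\infty$ the exponential tends to zero, and $y_\pm$ is bounded along a sequence because $a$ is integrable. Thus $Y_\pm>0$, which proves (\ref{tri}). In particular $f$ and $a$ decay exponentially. So $m^\kappa$ is Lipschitz, belongs to $\h$ and has degree one.

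\vskip 0.1truein
\noindent{\em The proof of (1).} By (\ref{tri}), the function $\gamma:=(\sin^2f-a^2-b^2)/(2ab)$ takes values in $(-1,1)$. We now regard $a,b,\gamma,h$ as functions of the angle $\vartheta=f(r)\in(0,\pi)$. Then (\ref{ab}) gives
\begin{equation}\label{hh}
h=(b+\gamma a)\sin\vartheta,\qquad h_\vartheta=\kappa\sin^2\vartheta-a-\gamma b,
\end{equation}
and (\ref{tri}) gives $|h|/\sin\vartheta+|h_\vartheta|\le C\vartheta$.

Let $m\in\h$ have degree one. On $\Omega:=\{m\ne\pm e_3\}$ write $m=(-\sin\vartheta\,n,-\cos\vartheta)$ with $|n|=1$, and set $v:=f^{-1}(\vartheta)n$, so that $m=m^\kappa(v)$. With $n^\perp=Jn$, define
\[
\Gamma:=\begin{pmatrix}-\partial_n\vartheta&-\partial_{n^\perp}\vartheta\\ \sin\vartheta\; n^\perp\cdot\partial_nn&\sin\vartheta\; n^\perp\cdot\partial_{n^\perp}n\end{pmatrix},\qquad
\Gamma_0:=\begin{pmatrix}a(\vartheta)&0\\0&b(\vartheta)\end{pmatrix}.
\]
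Then $\Gamma_0^{-1}\Gamma$ is the matrix of $\nabla v$ in the frame $(n,n^\perp)$. Also $\det\Gamma=m\cdot(\partial_1m\times\partial_2m)$ and $\dv(hn)=-h_\vartheta\Gamma_{11}+\frac h{\sin\vartheta}\Gamma_{22}$. The density of $E_{\kappa,0}$ vanishes a.e. outside $\Omega$. By (\ref{hh}), on $\Omega$ it equals
\begin{multline*}
|\Gamma|^2+\sin^2\vartheta-2\kappa\sin^2\vartheta\,\Gamma_{11}\\
=|\Gamma-\Gamma_0|^2+2\gamma\det(\Gamma-\Gamma_0)+2\dv(hn)-2\gamma\det\Gamma .
\end{multline*}
The divergence term integrates to zero. To see this, multiply $h$ by cut-offs $\chi_j\in C_c^1(0,\pi)$, eventually equal to $1$ on each compact set, with $|\partial_\vartheta\chi_j|\le C/\sin\vartheta$. The resulting fields lie in $W^{1,1}(\R^2)$, and their divergences are dominated by $C\vartheta|\nabla m|\in L^1$. For the last term we use the degree formula
\begin{equation}\label{deg}
\int_\Omega\phi(\vartheta)\det\Gamma=2\pi\int_0^\pi\phi(t)\sin t\,dt\quad\text{for bounded }\phi\in C(0,\pi),
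\end{equation}
which extends from smooth maps by density \cite{BC} and dominated convergence. Since $\Gamma=\Gamma_0$ for $m=m^\kappa$, we conclude that
\begin{equation}\label{cal}
E_{\kappa,0}(m)-E_{\kappa,0}(m^\kappa)\ge\int_\Omega(1-|\gamma|)|\Gamma-\Gamma_0|^2\ge\int_\Omega(1-|\gamma|)\,b^2\,|\nabla v-I|^2 .
\end{equation}
This proves (1). \qed

\vskip 0.1truein
\noindent{\em The proof of (2).} It suffices to find a convergent subsequence. Let $\phi\in C_c(0,\pi)$. The sets $\{\vartheta_k\in\operatorname{supp}\phi\}$ have bounded measure, and on them $\Gamma_k-\Gamma_0(\vartheta_k)\to0$ in $L^2$ by (\ref{cal}). Applying (\ref{deg}) to $\phi/(ab)$, we get $\inte\phi(\vartheta_k)\to\inte\phi(f)$. As $\phi$ is arbitrary, also $\inte\phi(\vartheta_k)\Gamma_{k,11}\to\inte\phi(f)a$. The set $\{\sin\vartheta_k<\rho\}$ contributes at most $\rho\|m_k'\|_2\|\nabla m_k\|_2$ to $\inte\sin^2\vartheta_k\,\Gamma_{k,11}$. Hence the DMI term converges to that of $m^\kappa$, and so
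\begin{equation}\label{norms}
\|\nabla m_k\|_2^2+\|m_k'\|_2^2\to\|\nabla m^\kappa\|_2^2+\|(m^\kappa)'\|_2^2 .
\end{equation}

In particular $m_k+e_3$ does not tend to zero in $L^4$, since $\inte\phi(\vartheta_k)$ has a positive limit for $0\le\phi\not\equiv0$. By Lions' lemma \cite{Lions}, after translations a subsequence converges weakly and a.e. to some $m\in\h$ with $m\not\equiv-e_3$. The expression $\phi(\vartheta_k)\nabla v_k$ is linear in $\nabla m_k$, with coefficients continuous in $m_k$. So (\ref{cal}) gives $\nabla v=I$ a.e. on $\Omega$ for the limit. Then $m$ is Lipschitz, and $\Omega$ is open and nonempty. On a component of $\Omega$ we have $m=m^\kappa(\cdot-x_0)$. By continuity the boundary of this component is contained in $\{x_0\}$, so the equality holds in all of $\R^2$.

Now (\ref{norms}) gives strong convergence of $\nabla m_k$ and $m_k'$ in $L^2$. Since $|\nabla m_{k,3}|\le|m_k'||\nabla m_k|$, the gradients $\nabla m_{k,3}$ converge in $L^1$. The Sobolev inequality then gives $m_{k,3}-m_3\to0$ in $L^2$. \qed

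\vskip 0.1truein
\noindent{\em The proof of (3).} Every tangent field can be written on $\R^2\setminus\{0\}$ as $\xi=(Y\cdot\nabla)m^\kappa$, because $a,b>0$. Suppose first that $Y\in C_c^\infty(\R^2\setminus\{0\};\R^2)$. Apply (\ref{cal}) and (\ref{diff}) to $m^\kappa(x+tY(x))$, divide by $t^2$ and let $t\to0$. This gives
\[
\Q^\kappa(\xi)-\inte\Lambda^\kappa|\xi|^2\ge\inte(1-|\gamma|)\,b^2\,|\nabla Y|^2 .
\]
Such fields are dense among the tangent fields in $H^1$, since $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1$ and the tangential projection is bounded on $H^1$. By Fatou's lemma the inequality holds for all tangent $\xi\in H^1$. If its left side is not positive, then $Y$ is constant, which proves (3). \qed

\end{document}
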